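\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\CF}{\mathrm{CF}_c}
\newcommand{\ECT}{\mathrm{ECT}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

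\begin{document}

\title{Bounded Curvature and the Sheaf-Function Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkouk showed that a distance between compactly supported constructible functions on $\R^n$ which is controlled by the convolution distance between sheaves can only see the Euler integral. We determine all the controlled distances when the total curvature of the sheaves is bounded. The $L^1$ distance between Euler characteristic transforms is then universal: a distance is controlled by the convolution distance if and only if it is controlled by this one. The proof rests on a deformation theorem of Federer--Fleming type for sheaves. Every compactly supported constructible sheaf of total curvature $M$ is within $\eps$ of a piecewise linear sheaf with total curvature $O(M)$ and $O(M\eps^{-(n-1)/2})$ vertices, and this exponent is optimal.
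\end{abstract}

\maketitle

\section{Introduction}

Euler calculus replaces a shape, or more generally a constructible sheaf $F$ on $\R^n$, by the constructible function $\chi(F)$ of its local Euler characteristics. By the sheaf-function correspondence \cite[\S 9.7]{KS90}, every additive invariant of $F$ factors through $\chi(F)$. Transforms of this function, above all the Euler Characteristic Transform (ECT) \cite{TMB14,Cra20}, are widely used in Topological Data Analysis (TDA), and one would like to know which of them tolerate noise \cite{CGR12}. For sheaves, noise is measured by the convolution distance $d_C$ of Kashiwara and Schapira \cite{KS18}, the counterpart of the interleaving distance.

Berkouk \cite{Ber22} asked which distances between constructible functions are controlled by $d_C$. He found that they all vanish on compactly supported functions with equal Euler integrals. His proof cuts a shape into more and more thin shells, so that the total curvature of the sheaves involved tends to infinity. This leaves the question open for data of bounded complexity. In that regime some invariants are known to be stable, but the stable ones had not been characterized.

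We give such a characterization. The complexity of $F$ is measured by its \emph{total curvature} $\M(F)$, the volume of its unit microsupport counted with Morse multiplicities. For a smooth domain or a convex body, this is the volume of the unit normal bundle. Our main result (Theorem \ref{th:main}) states that, at bounded total curvature, a sequence of functions lifts to a $d_C$-convergent sequence of sheaves exactly when its ECTs converge in $L^1$. The ECT distance is therefore universal among stable distances on constructible functions, in the spirit of Lesnick's universality theorem for the interleaving distance \cite{Les15}. The difficulty is to produce the lifts, since two sheaves with almost the same ECT may be infinitely far apart.

The lifts come from a deformation theorem for sheaves (Theorem \ref{th:def}), which is of independent interest. Kashiwara and Schapira proved that piecewise linear (PL) sheaves are dense for $d_C$ \cite[Theorem 2.11]{KS18}, without any bound on the approximation. We show that the approximation can be chosen to increase the total curvature by at most a dimensional constant, and to have $O(\M(F)\,\eps^{-(n-1)/2})$ vertices at precision $\eps$. This is the exponent of Dudley and Bronshtein--Ivanov for convex bodies \cite{Dud74,BI75}, now valid for every compactly supported constructible sheaf, and it is optimal (Proposition \ref{p:sharp}). We also deduce an analogue for sheaves of the Blaschke selection theorem (Corollary \ref{c:sel}).

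The stability half of our main result follows known arguments. The $L^1$ estimate for Euler curves is that of \cite{CSE07,DG23}. The passage to characteristic cycles through Fu's uniqueness theorem \cite{Fu94} is the method that Cohen-Steiner and Commaret \cite{CSC26} use for compact sets. To our knowledge, the lifting and deformation theorems are new. The idea of rounding at random comes from Federer and Fleming \cite{FF60}, and Young \cite{You13} developed such approximations for cycles in nilpotent groups. Fu and Scott \cite{FS13} obtained PL approximations with controlled curvature for smooth functions of two variables. The hyperplane arrangements we use resemble those of the coherent-constructible correspondence \cite{FLTZ11}.

\section{Sheaves, Constructible Functions and Curvature}

This section fixes notation and states the published results that we use. Let $\kk$ be a field, let $\V=\R^n$ with $n\geq 2$ carry its Euclidean norm, and let $\Sp$ be the unit sphere. Closed balls are written $B(x,r)$. The letter $C$ denotes constants depending only on $n$, and $C_R$ constants depending also on $R$.

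By a \emph{sheaf} we mean an object of $\mathrm{D}^b_{\R c}(\kk_\V)$, with compact support unless it is given explicitly. The dimension of a complex of vector spaces is the total dimension of its cohomology. We write $\chi(A;F)$ for the Euler characteristic of $\RG_c(A;F)$, and $\chi(F)$ for the function $x\mapsto\chi(\{x\};F)$. The map $\chi$ identifies the Grothendieck group of sheaves with the group $\CF(\V)$ of compactly supported constructible functions \cite[\S 9.7]{KS90}.

\subsection{Convolution distance}

Let $K_s=\kk_{B(0,s)}$ for $s\geq0$, and let $K_{-s}=\kk_{\{|x|<s\}}[n]$ for $s>0$. One has $K_s\star K_t\simeq K_{s+t}$ for all real $s,t$. The distance $d_C(F,G)$ is the infimum of the $\eps\geq 0$ for which there are morphisms $K_\eps\star F\to G$ and $K_\eps\star G\to F$ whose two composites are the canonical morphisms $K_{2\eps}\star F\to F$ and $K_{2\eps}\star G\to G$ \cite{KS18}.

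Put $\Delta_s=\{(x,y):|x-y|\leq s\}$. For a locally closed set $Z\subset\Delta_s$, define
\[\Phi_Z(E)=\mathrm{R}p_{1!}(\kk_Z\otimes p_2^{-1}E).\]
Thus $\Phi_{\Delta_s}(E)=K_s\star E$. An inclusion $Z'\subset Z$ of closed sets gives a distinguished triangle $\Phi_{Z\setminus Z'}(E)\to\Phi_Z(E)\to\Phi_{Z'}(E)\xrightarrow{+1}$.

\begin{lemma}\label{l:kernel}
Let $Z$ be closed, with $\Delta_1\subset Z\subset\Delta_{1+\delta}$. Assume that each slice $Z_y=\{x:(x,y)\in Z\}$ is convex. Then
\[d_C(\Phi_Z(E),K_1\star E)\leq\delta,\qquad d_C(\Phi_{Z\setminus\Delta_1}(E),0)\leq\delta .\]
\end{lemma}

\begin{proof}
Let $Z^s$ be the closed set with slices $Z_y+B(0,s)$. The composite of the kernels $\kk_{\Delta_s}$ and $\kk_Z$ has stalk $\RG(B(x,s)\cap Z_y;\kk)$ at $(x,y)$. By convexity it is $\kk_{Z^s}$. Hence $K_s\star\Phi_Z\simeq\Phi_{Z^s}$, and the canonical morphisms become restrictions. The inclusions $\Delta_1\subset Z^\delta$ and $Z\subset\Delta_{1+\delta}$ give the two morphisms required for the first inequality.

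The morphism $K_\delta\star\Phi_{Z\setminus\Delta_1}\to\Phi_{Z\setminus\Delta_1}$ is induced by a morphism of kernels $\kk_{Z^\delta\setminus\Delta_{1+\delta}}\to\kk_{Z\setminus\Delta_1}$. Both kernels are concentrated in degree $0$, and the two sets are disjoint. This morphism is therefore zero, which gives the second inequality.
\end{proof}

The same convexity argument gives, for $\xi\in\Sp$ and $s\geq 0$, natural isomorphisms
\begin{equation}\label{e:shift}
\RG(\{\ip{\xi}{\cdot}\leq t\};K_s\star F)\simeq\RG(\{\ip{\xi}{\cdot}\leq t+s\};F).
\end{equation}

\subsection{Total curvature}

We use stratified Morse theory for sheaves, as in \cite{GM88}, \cite[Chapter 5]{Sch03} and \cite[\S\S 5.4, 7.5]{KS90}. Equip $X=\V\times\Sp$ with the product metric and the contact form $\alpha=\ip{\xi}{dx}$.

Choose a subanalytic Whitney stratification adapted to $F$. The unit conormal bundles of the strata form a subanalytic set $\Lambda\subset X$ of dimension $n-1$, on which $\alpha$ vanishes. A conormal covector is \emph{nondegenerate} if it is not a limit of covectors conormal to other strata. The degenerate points of $\Lambda$ form a set of dimension at most $n-2$. At a nondegenerate covector $p$, the sheaf $F$ has a normal Morse datum. Its dimension $b(F,p)$ is locally constant in $p$, and vanishes outside the microsupport of $F$.

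\begin{definition}
The \emph{total curvature} of $F$ is $\M(F)=\int_\Lambda b(F,p)\,d\Ha^{n-1}(p)$.
\end{definition}

It is finite and does not depend on the stratification. We need four standard facts.

\begin{enumerate}
\item[(M1)] Let $f$ be a stratified Morse function. The complex $\RG(\{f\leq t\};F)$ changes only at critical values. The change at such a value is the sum of the normal Morse data at the covectors $df(x)$ over the critical points $x$, each shifted by its index. In particular $\dim\RG(\V;F)\leq\sum_x b(F,df(x))$. Almost every linear function is Morse.
\item[(M2)] The number $b(\cdot,p)$ is subadditive in distinguished triangles, and hence so is $\M$.
\item[(M3)] If $F$ and $G$ have transversal stratifications, the intersections of strata form a Whitney stratification adapted to $F\otimes G$. When the three covectors are nondegenerate, $b(F\otimes G,(x,\xi+\eta))=b(F,(x,\xi))\,b(G,(x,\eta))$. The zero covector on an open stratum is allowed, and its datum is the stalk.
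\item[(M4)] Convolution with $K_{-1}$ quantizes the map $\Psi(x,\xi)=(x+\xi,\xi)$ by a simple kernel, so it preserves multiplicities \cite[Theorem 7.5.11]{KS90}. Since $\Psi$ is $2$-Lipschitz, $\M(K_{-1}\star F)\leq2^{n-1}\M(F)$.
\end{enumerate}

With the conventions of \cite{KS90}, the sheaves $\kk_{\{\ip{u}{\cdot}\leq c\}}$ and $\kk_{\{\ip{u}{\cdot}>c\}}$ both have multiplicity $1$ at the boundary covector $-u$, and multiplicity $0$ at $u$.

\subsection{Characteristic cycles and the ECT}

For $\varphi=\chi(F)$, put
\[\ECT(\varphi)(\xi,t)=\chi(\{\ip{\xi}{\cdot}\leq t\};F),\qquad d_E(\varphi,\psi)=\|\ECT(\varphi-\psi)\|_{L^1(\Sp\times\R)}.\]

The characteristic cycle of $F$ depends only on $\varphi$, and does so additively and injectively \cite[Chapter 9]{KS90}. Its trace on $X$ is a compactly supported integral $(n-1)$-current $\N(\varphi)$, of mass at most $\M(F)$. It is a \emph{Legendrian cycle}: it has no boundary, and it annihilates the multiples of $\alpha$ and $d\alpha$. We orient it so that the local index theorem \cite[\S 9.5]{KS90} reads as follows. At a Morse critical point with $df\neq0$, the Euler characteristic of the change in (M1) is the local intersection number of $\N(\varphi)$ with the graph of $\nabla f/|\nabla f|$.

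For an integral Legendrian cycle $T$, let $\iota_T(\xi,t)$ be the total multiplicity of the slice of $T$ over $\xi\in\Sp$ in the half-space $\{\ip{\xi}{\cdot}\leq t\}$. The index theorem gives $\iota_{\N(\varphi)}=\ECT(\varphi)$ almost everywhere.

\begin{theorem}[Fu {\cite[Theorem 3.2]{Fu94}}]\label{th:fu}
A compactly supported integral Legendrian cycle $T$ is determined by the values of $\iota_T$ almost everywhere.
\end{theorem}

The flat norm is $\|T\|_\flat=\sup\{T(\omega):|\omega|\leq1,\ |d\omega|\leq1\}$. By \eqref{e:shift} and Theorem \ref{th:fu}, one has $\N(\chi(K_{-1}\star F))=\Psi_*\N(\chi(F))$. Therefore
\begin{equation}\label{e:flat}
\|\N(\chi(K_{-1}\star F))\|_\flat\leq2^n\|\N(\chi(F))\|_\flat .
\end{equation}

\subsection{Integral geometry}

Let $\GG$ be the group of motions $g=(y\mapsto x+\rho y)$, with $\rho\in SO(n)$. Its Haar measure is $dg=dx\,d\rho$, where $d\rho$ is a probability measure. It acts transitively on $X$ by isometries that preserve $\alpha$.

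Let $A$ and $\Gamma$ be submanifolds of $X$. If $\dim A+\dim\Gamma<2n-1$, then $A\cap g\Gamma$ is empty for almost all $g$. If $\dim A+\dim\Gamma=2n-1$, the intersection is transversal for almost all $g$, and Poincar\'e's formula \cite{How93} states that for $b\geq0$,
\begin{equation}\label{e:poincare}
\int_\GG\sum_{p\in A\cap g\Gamma}b(p)\,dg=c_n\int_A\int_\Gamma b(p)\,\sigma(p,q)\,dq\,dp .
\end{equation}
Here $\sigma(p,q)\leq1$ is the mean, over the motions $g$ with $gq=p$, of the absolute determinant formed by orthonormal bases of $T_pA$ and $g_*T_q\Gamma$. If $\alpha$ vanishes on $A$, then
\begin{equation}\label{e:angle}
\sigma(p,q)\leq\big|\alpha|_{T_q\Gamma}\big| .
\end{equation}
Indeed, the determinant is that of the orthogonal projection of $g_*T_q\Gamma$ to $(T_pA)^\perp$. It is at most the smallest singular value of this projection, and $(T_pA)^\perp$ contains the unit vector dual to $\alpha$.

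\subsection{Simple PL sheaves}

A locally finite family of cooriented hyperplanes, called \emph{walls}, is \emph{simple} if the normals of the walls through any point are linearly independent. A \emph{vertex} is a point lying on $n$ walls.

\begin{definition}
A sheaf $F$ is \emph{simple PL} if it is constructible with respect to a simple family of walls, and if its microsupport over each point lies in the convex cone spanned by the normals of the walls through that point. Its \emph{number of vertices} $v(F)$ is the sum, over all vertices, of the value of $b(F,\cdot)$ in the interior of this cone.
\end{definition}

If $P$ is a polytope whose facets are in general position, $v(\kk_P)$ is the usual number of vertices of $P$.

\section{Main result}

\begin{definition}
A family of sheaves is \emph{bounded} if the supports lie in a common ball, the cohomology lies in a common finite range of degrees, and the total curvatures are bounded. A family of functions is \emph{bounded} if it is the image under $\chi$ of a bounded family of sheaves.

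A pseudo-extended metric $\delta$ on $\CF(\V)$ is \emph{$d_C$-dominated on bounded families} if, for every sheaf $F$ and every bounded sequence $(F_k)$,
\[d_C(F,F_k)\to0\quad\Longrightarrow\quad\delta(\chi(F),\chi(F_k))\to0 .\]
\end{definition}

This is the condition of \cite{Ber22}, restricted to bounded sequences. Theorem \ref{th:main} describes all the metrics that satisfy it.

The plan is as follows. The stalk of $K_1\star E$ at $x$ is $\RG(B(x,1);E)$. In Section \ref{s:round} we replace this ball by a circumscribed polytope whose facets belong to a random discrete family. This produces a PL sheaf, whose multiplicities are the dimensions of the cohomology of $E$ on thin caps. In Section \ref{s:kin} we estimate this cohomology on average. Taking $E=K_{-1}\star F$ gives the deformation theorem in Section \ref{s:def}, and we deduce the main result in Section \ref{s:lift}.

\subsection{Rounding the unit ball}\label{s:round}

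Fix $0<r\leq1/20$ and put $h=r^2$. Let $U$ be a maximal $r$-separated subset of $\Sp$. It has at most $Cr^{1-n}$ elements, and a ball of radius $8r$ contains at most $C$ of them. For $s\in[0,1]^U$ and a nonempty set $\tau\subset U$, define
\begin{align*}
P(s)&=\{y:\ip{u}{y}\leq1+hs_u\text{ for all }u\in U\},\\
D(\tau,s)&=\{y\in P(s):\ip{u}{y}>1\text{ for all }u\in\tau\}.
\end{align*}
We use the cap $D(\tau,s)$ only when $s_u=1$ for all $u\in\tau$.

\begin{lemma}\label{l:caps}
One has $B(0,1)\subset P(s)\subset B(0,1+3h)$. If $y\in P(s)$, $u\in U$ and $\ip{u}{y}\geq1$, then $|y-u|\leq4r$.
\end{lemma}

\begin{proof}
The first inclusion is clear. For $y\neq0$ there is $u\in U$ within $r$ of $y/|y|$, so that $\ip{u}{y}\geq(1-h/2)|y|$. If $y\in P(s)$, then $|y|\leq(1+h)/(1-h/2)\leq1+3h$. For the last claim, $|y-u|^2\leq(1+3h)^2-1\leq16h$.
\end{proof}

Call $\tau$ \emph{small} if its diameter is at most $8r$. By the lemma, $D(\tau,s)$ is empty unless $\tau$ is small. There are at most $Cr^{1-n}$ small sets.

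Choose $\omega=(\rho,\theta)$ uniformly at random in $SO(n)\times[0,1)^U$. For $x\in\V$ and $u\in U$, let $s_u(x)$ be the unique number in $(0,1]$ such that
\[t_u(x):=\ip{\rho u}{x}+1+hs_u(x)\ \in\ h(\Z+\theta_u).\]
Define
\[P_x=x+\rho P(s(x))=\{y:\ip{\rho u}{y}\leq t_u(x)\text{ for all }u\},\qquad Z_\omega=\{(x,y):y\in P_x\}.\]
The function $t_u$ is a nondecreasing, upper semicontinuous function of $\ip{\rho u}{x}$. Hence $Z_\omega$ is closed and has convex slices, and $\Delta_1\subset Z_\omega\subset\Delta_{1+3h}$. We put $T_\omega=\Phi_{Z_\omega}$. The stalk of $T_\omega E$ at $x$ is $\RG(P_x;E)$.

The \emph{walls of direction $u$} are the hyperplanes on which $s_u=1$, cooriented by $\rho u$. For almost all $\omega$ the family of all walls is simple, because a point on walls with dependent normals forces one of countably many affine relations on $\theta$. We assume this from now on.

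\begin{lemma}\label{l:local}
The sheaf $T_\omega E$ is simple PL. Let $\tau\neq\emptyset$ be the set of directions of the walls through $x$. For a covector $p=(x,\sum_{u\in\tau}c_u\rho u)$ with all $c_u>0$,
\[b(T_\omega E,p)=\dim\RG_c\big(x+\rho D(\tau,s(x));E\big).\]
\end{lemma}

\begin{proof}
For $x'$ near $x$, write $x'_u=\ip{\rho u}{x'-x}$. Then $t_u(x')=t_u(x)-h$ if $u\in\tau$ and $x'_u<0$, and $t_u(x')=t_u(x)$ otherwise. Over a neighbourhood of $x$, the set $Z_\omega$ is therefore the disjoint union of the products $A_S\times Y_S$ for $S\subset\tau$, where
\begin{align*}
A_S&=\{x':x'_u\geq0\text{ for all }u\in S\},\\
Y_S&=\{y\in P_x:\text{for }u\in\tau,\ \ip{\rho u}{y}>t_u(x)-h\iff u\in S\}.
\end{align*}
For each $j$, the union of the pieces with $\#S\geq j$ is open in $Z_\omega$. So near $x$, the sheaf $T_\omega E$ is an iterated extension of the sheaves $\kk_{A_S}\otimes\RG_c(Y_S;E)$. The microsupport of $\kk_{A_S}$ over $x$ is the cone spanned by the $\rho u$ with $u\in S$. This proves the first claim. Only the piece $S=\tau$ contributes at $p$, and $Y_\tau=x+\rho D(\tau,s(x))$.
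\end{proof}

Let $\tau$ consist of $k$ independent vectors, and put $J_\tau=|\bigwedge_{u\in\tau}u|$. Let $L_\tau$ be the set of points that lie on a wall of direction $u$ for every $u\in\tau$. It is a union of parallel affine spaces of dimension $n-k$.

\begin{lemma}\label{l:avg}
For every nonnegative measurable function $f$ of a cap,
\[\EE_\omega\int_{L_\tau}f\big(x+\rho D(\tau,s(x))\big)\,d\Ha^{n-k}(x)=J_\tau h^{-k}\ \EE_s\int_\GG f\big(gD(\tau,s)\big)\,dg .\]
On the right, $s_u=1$ for $u\in\tau$, and the other $s_u$ are independent and uniform in $(0,1]$.
\end{lemma}

\begin{proof}
For fixed $x$ and $\rho$, the variables $s_u(x)$ with $u\notin\tau$ are independent and uniform. Average over them first. As $(\theta_u)_{u\in\tau}$ varies, the components of $L_\tau$ run once through all the fibres of the map $x\mapsto h^{-1}(\ip{\rho u}{x})_{u\in\tau}$. This map has Jacobian $J_\tau h^{-k}$, and the coarea formula concludes.
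\end{proof}

\subsection{Two kinematic inequalities}\label{s:kin}

A cap has width $O(r)$ and thickness at most $r^2$, so its volume is $O(r^{n+1})$. The next estimate is of the same order, although the boundary of the cap is much larger.

\begin{proposition}\label{p:kin}
Let $\tau$ be linearly independent. For almost all $s$ as in Lemma \ref{l:avg}, the cap $D=D(\tau,s)$ satisfies, for every sheaf $E$,
\[\int_\GG\dim\RG_c(gD;E)\,dg\leq Cr^{n+1}\M(E).\]
\end{proposition}

\begin{proof}
Assume $D\neq\emptyset$, and fix $u_0\in\tau$. By Lemma \ref{l:caps}, $\overline D\subset B(u_0,4r)$, and the normal $u$ of any defining inequality that is an equality somewhere on $\overline D$ satisfies $|u-u_0|\leq8r$. So $\overline D$ has at most $C$ faces.

For almost all $s$, the normals of the inequalities that are equalities at a given point of $\overline D$ are independent. Indeed, a linear relation between them must involve some $u\notin\tau$, and then imposes an affine relation on $s$. For a relatively open face $\phi$ of codimension $k$, let $I_\phi$ be the corresponding set of $k$ normals. Each defining inequality has the form $\ip{u}{\cdot}\leq c$ or $\ip{u}{\cdot}>c$. By (M3), the multiplicity of $\kk_D$ at a nondegenerate covector conormal to $\phi$ is $1$ if this covector is $-\sum_{u\in I_\phi}c_uu$ with all $c_u>0$, and is $0$ otherwise.

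For almost all $g=(x,\rho)$, the faces of $g\overline D$ are transversal to the strata of $E$. By Fubini's theorem, we can choose $\ell\in\Sp$ within $r$ of $u_0$ so that, for almost all $g$, the function $\ip{\rho\ell}{\cdot}$ is Morse for the intersection stratification. We also require that $\ell$ lie in no proper subspace spanned by elements of $U$. We apply (M1) to this function and to $E\otimes\kk_{gD}$.

Consider a critical point $y$ on a face $g\phi$ of codimension $k$. Write $\rho\ell=\xi+\eta$, with $\xi$ conormal to the stratum of $E$ and $\eta$ conormal to $g\phi$.

If $k=n$, then for almost all $g$ the point $y$ lies in an open stratum of $E$, and $\eta=\rho\ell$. Its contribution is zero, because $\ell$ and the elements of $I_\phi$ all have positive scalar product with $u_0$.

Suppose that $k<n$. Then $\xi\neq0$, and $(y,\xi/|\xi|)$ lies in the image under $g$ of the $n$-dimensional manifold $\phi\times(\Sp\cap\operatorname{span}(\ell,I_\phi))$. For almost all $g$, this image misses the degenerate covectors of $E$. For almost all $g$ as well, $\Lambda$ misses the $(n-1)$-dimensional submanifolds obtained by omitting one vector of $I_\phi$ from the span. So $\xi$ and $\eta$ are nondegenerate. By (M3), the contribution of $y$ is $b(E,(y,\xi))$ if
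\[\xi=\rho\Big(\ell+\sum_{u\in I_\phi}c_uu\Big)\quad\text{with all }c_u>0,\]
and is zero otherwise.

Let $\Sigma_\phi$ be the open spherical $k$-simplex spanned by $\ell$ and $I_\phi$, and put $\Gamma_\phi=\phi\times\Sigma_\phi$. We have shown that, for almost all $g$,
\[\dim\RG_c(gD;E)\leq\sum_{\operatorname{codim}\phi<n}\ \sum_{p\in\Lambda\cap g\Gamma_\phi}b(E,p).\]
We now integrate with \eqref{e:poincare}. For $k=0$, the manifold $\Gamma_\phi$ has volume $\operatorname{vol}(D)\leq Cr^{n+1}$, which suffices. For $1\leq k<n$, it has volume at most $Cr^{n-k}r^k=Cr^n$. In that case pick $u\in I_\phi$. A unit vector $w$ tangent to $\phi$ is orthogonal to $u$, so $|\ip{\zeta}{w}|\leq|\zeta-u|\leq16r$ for every $\zeta\in\Sigma_\phi$. By \eqref{e:angle}, $\sigma\leq16r$, and this supplies the last factor $r$.
\end{proof}

The Euler characteristics of the caps obey a bound that involves only the flat norm.

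\begin{proposition}\label{p:flatkin}
If $E$ is supported in $B(0,R)$, then every cap $D=D(\tau,s)$ with $\#\tau=n$ satisfies
\[\int_\GG|\chi(gD;E)|\,dg\leq C_R\|\N(\chi(E))\|_\flat .\]
\end{proposition}

\begin{proof}
Write $\N=\N(\chi(E))$. The integrand vanishes outside the open set $\GG_R=\{g:|g(0)|<R+5\}$. Let $P\subset B(0,4)$ be a nonempty compact convex polytope, let $d_P$ be the distance to $P$, and put $L=2R+10$. Consider the oriented graph
\[\Gamma=\{(y,\nabla d_P(y)):0<d_P(y)<L\}.\]
It is parametrized by $(z,\zeta,t)\mapsto(z+t\zeta,\zeta)$, where $(z,\zeta)$ runs through the unit normal bundle of $P$ and $0<t<L$. This bundle is a Lipschitz image of the boundary of the convex body $P+B(0,1)$, so its volume is at most $C$. Hence $\Gamma$ is an integral current, and $\Gamma$ and $\partial\Gamma$ have mass at most $C_R$.

For $g\in\GG_R$, the support of $E$ lies at distance less than $L$ from $gP$. For almost all such $g$, the function $d_{gP}$ has finitely many critical points on this support outside $gP$. They are Morse, and $d_{gP}$ is analytic near them. By (M1) and the index theorem,
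\[\chi(\V;E)-\chi(gP;E)=\N\cdot g\Gamma ,\]
where the right-hand side is the intersection number.

Take $w\in C^\infty_c(\GG_R)$ with $|w|\leq1$. The group $\GG$ acts transitively on $X$, by isometries and with compact stabilizers. So the current $\int w(g)\,g_*\Gamma\,dg$ is given by a smooth $(n-1)$-form $\beta$. One has $|\beta|\leq C\operatorname{mass}(\Gamma)$ and $|d\beta|\leq C\operatorname{mass}(\partial\Gamma)$, and $\N(\beta)=\pm\int w(g)(\N\cdot g\Gamma)\,dg$. Taking the supremum over $w$ gives
\begin{equation}\label{e:poly}
\int_{\GG_R}|\chi(\V;E)-\chi(gP;E)|\,dg\leq C_R\|\N\|_\flat .
\end{equation}

Finally, for $S\subset\tau$ let $P_S=\{y\in P(s):\ip{u}{y}\leq1\text{ for all }u\in S\}$. Then
\begin{equation}\label{e:incl}
1_D=\sum_{S\subset\tau}(-1)^{\#S}1_{P_S}.
\end{equation}
The signs sum to zero, so the result follows from \eqref{e:poly} applied to each $P_S$.
\end{proof}

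\subsection{The deformation theorem}\label{s:def}

\begin{proposition}\label{p:exp}
If $E$ is supported in $B(0,R)$, then
\begin{enumerate}
\item $\EE_\omega\,\M(T_\omega E)\leq C\,\M(E)$;
\item $\EE_\omega\,v(T_\omega E)\leq Cr^{1-n}\,\M(E)$;
\item $\mathbb{P}_\omega\big(\chi(T_\omega E)\neq0\big)\leq C_R\,h^{-n}\|\N(\chi(E))\|_\flat$.
\end{enumerate}
\end{proposition}

\begin{proof}
Only the small independent sets $\tau$ contribute. Such a set, with $k$ elements, satisfies $J_\tau\leq(8r)^{k-1}$. The spherical simplex that it spans has $(k-1)$-volume at most $Cr^{k-1}$.

By Lemma \ref{l:local}, $\M(T_\omega E)$ is the sum over $\tau$ of this volume times the integral over $L_\tau$ of $\dim\RG_c(x+\rho D(\tau,s(x));E)$. By Lemma \ref{l:avg} and Proposition \ref{p:kin}, the expectation of each term is at most
\[Cr^{k-1}\cdot r^{k-1}r^{-2k}\cdot r^{n+1}\M(E)=Cr^{n-1}\M(E).\]
There are at most $Cr^{1-n}$ terms, which proves (1).

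For (2), take $k=n$ and omit the volume of the simplex. Each term then has expectation at most $Cr^{n-1}r^{-2n}r^{n+1}\M(E)=C\M(E)$.

For (3), suppose that $\varphi=\chi(T_\omega E)$ is nonzero. Its value at any point is its value on the adjacent chamber that lies on the positive side of all the walls through that point. So $\varphi$ is nonzero on some chambers. These are bounded and finite in number. A generic linear function attains its minimum over their closures at a vertex $x$. Of the $2^n$ chambers at $x$, all but one contain lower points, so $\varphi$ is nonzero on exactly one of them.

By \eqref{e:incl}, the alternating sum of the $2^n$ values of $\varphi$ around $x$ is $\chi(x+\rho D(\tau,s(x));E)$. It is therefore a nonzero integer. So the probability in (3) is at most the expected sum, over all vertices, of the absolute values of these integers. By Lemma \ref{l:avg} and Proposition \ref{p:flatkin}, this expectation is at most $Cr^{1-n}\cdot r^{n-1}h^{-n}\cdot C_R\|\N(\chi(E))\|_\flat$.
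\end{proof}

\begin{theorem}[Deformation]\label{th:def}
For every $R$ there is $c_R>0$, depending only on $n$ and $R$, with the following property. Let $F$ be a sheaf supported in $B(0,R)$, and let $0<\eps\leq1$. There is a distinguished triangle
\[F_\eps\longrightarrow F\longrightarrow Q_\eps\xrightarrow{+1}\]
in which $F_\eps$ is simple PL, and such that:
\begin{enumerate}
\item $d_C(F_\eps,F)\leq\eps$ and $d_C(Q_\eps,0)\leq\eps$;
\item $\M(F_\eps)\leq C\,\M(F)$ and $v(F_\eps)\leq C\,\M(F)\,\eps^{-(n-1)/2}$;
\item if $\|\N(\chi(F))\|_\flat\leq c_R\,\eps^n$, then $\chi(F_\eps)=0$;
\item $F_\eps$ is supported in $B(0,R+3)$, and if $F$ is concentrated in degrees $[i,j]$, then $F_\eps$ is concentrated in degrees $[i-n,j+n]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $r=\sqrt\eps/20$ and $E=K_{-1}\star F$. The sheaf $E$ is supported in $B(0,R+1)$, and $K_1\star E\simeq F$. Put $F_\eps=T_\omega E$, with its restriction morphism to $K_1\star E$. Lemma \ref{l:kernel} gives (1) for every $\omega$. The descriptions of the stalks of $E$ and $T_\omega E$ give (4).

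By Proposition \ref{p:exp}, (M4) and Markov's inequality, each bound in (2) fails with probability at most $1/4$ if $C$ is large. By Proposition \ref{p:exp} and \eqref{e:flat}, (3) fails with probability at most $1/4$ if $c_R$ is small. Hence some $\omega$ satisfies all the requirements.
\end{proof}

\subsection{Lifting functions to sheaves}\label{s:lift}

The deformation theorem shows that $\chi$ is an open map at bounded total curvature.

\begin{theorem}[Lifting]\label{th:lift}
Let $F$ and $G$ be sheaves supported in $B(0,R)$, and assume that $\eta=\|\N(\chi(F))-\N(\chi(G))\|_\flat\leq c_R$. Then there is a sheaf $G'$ such that
\[\chi(G')=\chi(G),\qquad d_C(F,G')\leq(\eta/c_R)^{1/n},\qquad\M(G')\leq C\big(\M(F)+\M(G)\big).\]
It is supported in $B(0,R+3)$. Its range of degrees exceeds that of $F\oplus G$ by at most $n+2$ on each side.
\end{theorem}

\begin{proof}
If $\eta=0$, take $G'=F$. Otherwise apply Theorem \ref{th:def} to $H=G\oplus F[1]$, with $\eps=(\eta/c_R)^{1/n}$. We get a triangle $H_\eps\to H\to Q_\eps\xrightarrow{+1}$ with $\chi(H_\eps)=0$. Hence $\chi(Q_\eps)=\chi(G)-\chi(F)$. Moreover $d_C(Q_\eps,0)\leq\eps$, and $\M(Q_\eps)\leq C\M(H)$ by (M2). Take $G'=F\oplus Q_\eps$.
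\end{proof}

The estimate in the opposite direction is the usual one for Euler curves.

\begin{lemma}\label{l:ect}
One has $d_E(\chi(F),\chi(G))\leq2\,d_C(F,G)\,(\M(F)+\M(G))$.
\end{lemma}

\begin{proof}
Let $\eps>d_C(F,G)$, and let $\xi$ be generic. Write $A^i(t)$ and $B^i(t)$ for the cohomology of $F$ and of $G$ on $\{\ip{\xi}{\cdot}\leq t\}$. By \eqref{e:shift}, the restriction $A^i(t+\eps)\to A^i(t-\eps)$ factors through $B^i(t)$. So $\dim A^i(t)-\dim B^i(t)$ is at most the number of endpoints of bars of $A^i$ in $[t-\eps,t+\eps]$. The same holds with $A$ and $B$ exchanged.

Sum over $i$ and integrate over $t$. The $L^1$ distance between the two Euler curves is then at most $2\eps$ times the total number of finite endpoints. By (M1), the number of endpoints for $F$ is at most $\sum_xb(F,(x,\xi))$. By the area formula, the integral of this sum over $\xi\in\Sp$ is at most $\M(F)$.
\end{proof}

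\begin{theorem}\label{th:main}
Let $F$ be a sheaf, let $\varphi=\chi(F)$, and let $(\varphi_k)$ be a bounded sequence in $\CF(\V)$. The following conditions are equivalent.
\begin{enumerate}
\item There is a bounded sequence $(F_k)$ with $\chi(F_k)=\varphi_k$ and $d_C(F,F_k)\to0$.
\item $d_E(\varphi,\varphi_k)\to0$.
\item $\ECT(\varphi_k)\to\ECT(\varphi)$ as distributions on $\Sp\times\R$.
\item $\|\N(\varphi_k)-\N(\varphi)\|_\flat\to0$.
\end{enumerate}
Consequently, a pseudo-extended metric $\delta$ on $\CF(\V)$ is $d_C$-dominated on bounded families if and only if, for every $\varphi$ and every bounded sequence $(\varphi_k)$,
\[d_E(\varphi,\varphi_k)\to0\quad\Longrightarrow\quad\delta(\varphi,\varphi_k)\to0 .\]
\end{theorem}

\begin{proof}
Lemma \ref{l:ect} shows that (1) implies (2), and (2) clearly implies (3).

Assume (3). The integral cycles $T_k=\N(\varphi_k-\varphi)$ have bounded mass and lie in a fixed compact set. By the compactness theorem of Federer and Fleming \cite{FF60}, every subsequence has a further subsequence that converges in the flat norm to an integral cycle $T$. This cycle is again Legendrian. Let $\Omega$ be the pullback to $X$ of the volume form of $\Sp$. For $w\in C_c^\infty(\Sp\times\R)$, slicing gives
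\[T_k\big(w(\xi,\ip{\xi}{x})\,\Omega\big)=\pm\int_{\Sp\times\R}\partial_tw\cdot\iota_{T_k},\]
with a fixed sign, and the same formula holds for $T$. The right-hand side tends to $0$ by (3). So $\partial_t\iota_T=0$. As $\iota_T$ vanishes for very negative $t$, it vanishes almost everywhere, and $T=0$ by Theorem \ref{th:fu}. This proves (4).

Assume (4), and choose a bounded sequence $(G_k)$ with $\chi(G_k)=\varphi_k$. For large $k$, Theorem \ref{th:lift} applies to $F$ and $G_k$, and we let $F_k=G_k'$. For the remaining $k$, we let $F_k=G_k$. This proves (1).

The last assertion follows from the equivalence of (1) and (2).
\end{proof}

\section{Consequences for Topological Data Analysis}

We first translate the main result in terms of additive invariants. We then locate the threshold between our theorem and Berkouk's, and study the finite models that the deformation theorem provides.

\subsection{Stable additive invariants}

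Let $(A,+)$ be an abelian group with a pseudo-extended metric $\delta$. Let $\lambda$ be a map from sheaves to $A$ that is additive on distinguished triangles.

\begin{corollary}
The map $\lambda$ is continuous for $d_C$ along bounded sequences if and only if, for every sheaf $F$ and every bounded sequence $(F_k)$,
\[d_E(\chi(F),\chi(F_k))\to0\quad\Longrightarrow\quad\delta(\lambda(F),\lambda(F_k))\to0 .\]
\end{corollary}

\begin{proof}
The map $\lambda$ factors through $\chi$. Apply Theorem \ref{th:main} to the pullback of $\delta$ to $\CF(\V)$.
\end{proof}

So at bounded total curvature, no stable additive invariant separates sheaves more finely than the ECT does, even asymptotically.

\begin{remark}
The smooth ECT of \cite{Cra20} is universal in the same sense. For functions supported in $B(0,R)$, fix $a>R$. The smooth ECT is the primitive on $[-a,a]$ of the Euler curve minus its mean. Condition (2) of Theorem \ref{th:main} implies that the smooth ECTs converge in $L^1$. Conversely, their second derivative in $t$ is $\partial_t\ECT$, which is supported in $\{|t|\leq R\}$. So their convergence implies condition (3).
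\end{remark}

\subsection{The curvature needed to lose information}

\begin{proposition}
Let $\varphi\neq\psi$ be elements of $\CF(\V)$ with the same Euler integral. Let $m(\eps)$ be the infimum of $\M(F)+\M(G)$ over the sheaves with $\chi(F)=\varphi$, $\chi(G)=\psi$ and $d_C(F,G)\leq\eps$. Then $\eps\,m(\eps)$ stays between two positive constants for $0<\eps\leq1$.
\end{proposition}

\begin{proof}
By Theorem \ref{th:fu}, $d_E(\varphi,\psi)>0$, and Lemma \ref{l:ect} gives the lower bound.

For the upper bound we use a variant of the shell argument of \cite{Ber22}. Choose $H$, supported in some ball $B(0,R)$, with $\chi(H)=\varphi-\psi$. For $t\in[0,1]$, let $H_t$ be its direct image under $x\mapsto tx$. Then $\chi(H_0)=0$ and $\M(H_t)\leq\M(H)$, using (M1) for $t=0$. The stability theorem of \cite{KS18} gives $d_C(H_s,H_t)\leq R|s-t|$. Choose $G_0$ with $\chi(G_0)=\psi$, and put
\[S=G_0\oplus\bigoplus_{i=1}^{N-1}H_{i/N}[1],\qquad F=S\oplus\bigoplus_{i=1}^{N}H_{i/N},\qquad G=S\oplus\bigoplus_{i=0}^{N-1}H_{i/N}.\]
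Then $\chi(F)=\varphi$, $\chi(G)=\psi$ and $d_C(F,G)\leq R/N$, while both total curvatures are $O(N)$.
\end{proof}

\subsection{Size of PL models}

The bound on the number of vertices in Theorem \ref{th:def} is optimal, already for a ball.

\begin{proposition}\label{p:sharp}
If $F$ is simple PL and $d_C(F,\kk_{B(0,1)})<\eps$, then
\[v(F)\,\M(F)^{n-2}\geq C^{-1}\eps^{-(n-1)/2}.\]
\end{proposition}

\begin{proof}
Let $\xi$ be generic, and let $A(t)$ be the cohomology of $F$ on $\{\ip{\xi}{\cdot}\leq t\}$. For the ball, this cohomology is $\kk$ if $t\geq-1$ and $0$ otherwise. By \eqref{e:shift}, $A(-1+\eps)\neq0$, and the restriction $A(-1+\eps/2)\to A(-1-3\eps/2)$ is zero. So $A$ is not constant on $[-1-2\eps,-1+2\eps]$. By (M1), there is a vertex $x$ of nonzero multiplicity whose cone contains $\xi$, and such that $|\ip{\xi}{x}+1|\leq2\eps$.

Put $m=n-1$, and consider the directions of the vectors $(w,1)$ with $w\in[-1,1]^m$. The cone of a vertex $x$ defines a convex subset $W_x$ of this cube. Summing over the vertices of nonzero multiplicity, $\sum_x|W_x|\leq C\M(F)$. Up to a null set, the cube is covered by the sets
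\[W'_x=\big\{w\in W_x:\big|\ip{(w,1)}{x}+\sqrt{1+|w|^2}\,\big|\leq2\sqrt n\,\eps\big\}.\]

The function inside the absolute value is uniformly convex on the cube, so $W'_x$ meets each line in a set of length at most $C\sqrt\eps$. Now project $W_x$ along one of its diameters. By convexity, the projection has measure at most $m|W_x|/\operatorname{diam}W_x\leq C|W_x|^{1-1/m}$. Hence $|W'_x|\leq C\sqrt\eps\,|W_x|^{1-1/m}$. Summing over $x$ and using H\"older's inequality, we get $1\leq C\sqrt\eps\,v(F)^{1/m}\M(F)^{1-1/m}$.
\end{proof}

\subsection{A selection theorem}

\begin{corollary}\label{c:sel}
If $\kk$ is finite, every bounded family of sheaves is totally bounded for $d_C$.
\end{corollary}

\begin{proof}
Let $(F_k)$ be a bounded sequence, put $E_k=K_{-1}\star F_k$, and fix $r$. By Proposition \ref{p:exp} and Fatou's lemma, there is one $\omega$ such that $\M(T_\omega E_k)$ is bounded along a subsequence. These sheaves are constructible for the same family of walls, and are supported in a fixed ball.

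Finitely many cells meet this ball, and each cell of codimension one has positive area. So the multiplicities along these cells are bounded. Crossing such a cell changes the dimension of the stalk by at most its multiplicity, and every stalk equals the stalk on an adjacent chamber. The stalks thus have bounded dimension.

Each $T_\omega E_k$ is therefore an iterated extension of a bounded number of sheaves $\kk_\sigma[j]$, where $\sigma$ is one of finitely many cells and $j$ is bounded. The extension groups between these sheaves are finite, so only finitely many isomorphism classes occur. Along a further subsequence the $T_\omega E_k$ are all isomorphic, and Lemma \ref{l:kernel} gives $d_C(F_k,F_l)\leq6r^2$. Since $r$ is arbitrary, the family contains no infinite uniformly separated subset.
\end{proof}

\section{Discussion and further work}

Together with \cite{Ber22}, Theorem \ref{th:main} describes what survives the sheaf-function correspondence in both regimes. Without a bound on curvature, only the Euler integral is stable. With such a bound, the stable information is exactly that of the ECT, or equivalently of the characteristic cycle in the flat topology.

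Our bounded families of functions are defined through their lifts. The mass of $\N(\varphi)$ is at most the total curvature of any sheaf lifting $\varphi$, with equality for the constant sheaf on a smooth domain or a convex body. We do not know whether every $\varphi$ has a lift of total curvature at most $C$ times this mass. If so, boundedness could be read directly on the characteristic cycles.

We do not claim that the exponent $1/n$ in Theorem \ref{th:lift} is optimal. Finally, the rounding kernel uses the linear structure of $\V$, whereas the estimates behind it are local in the cosphere bundle. It is natural to ask for a deformation theorem on Riemannian manifolds, and for the sheaves that quantize Lagrangian submanifolds.

\end{document}
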